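\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\rnd}[1]{\langle #1\rangle}

\title{Deterministic Decremental Approximate All-Pairs\\ Shortest Paths in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that decremental all-pairs shortest paths (APSP) can be approximated deterministically in truly subcubic time, at essentially the smallest stretch for which subcubic time is believed possible. We give two algorithms for undirected graphs with $n$ nodes and $m$ edges undergoing edge deletions.

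The first maintains $(2+\eps)$-approximate distances in weighted graphs, and $(1+\eps,2)$-approximate distances in unweighted graphs, in total update time $\Ot(n^{26/9})$. Under the online matrix-vector conjecture, both guarantees are optimal for truly subcubic algorithms up to the $\eps$ terms. The best previous deterministic bound at this stretch was $mn^{1+o(1)}$ for weighted graphs [Bernstein, Probst Gutenberg, Saranurak, FOCS 2021] and $\Ot(mn)$ for unweighted graphs [Henzinger, Krinninger, Nanongkai, SICOMP 2016]. All known faster algorithms are randomized and need an oblivious adversary.

The second algorithm has total update time $\Ot(n^{14/5})$, with stretch $3+\eps$ in weighted graphs and $(1+\eps,4)$ in unweighted graphs. Both algorithms are combinatorial and answer queries in constant time.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A dynamic graph algorithm keeps the solution to a problem up to date while the input graph changes. One of the most studied problems in this model is to maintain a distance oracle, which answers queries about the distance between two given nodes. We consider the \emph{decremental} setting, in which edges are only deleted. The cost of an algorithm is then its \emph{total update time}, the time spent on preprocessing and on the whole sequence of deletions. We ask for constant query time throughout.

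Many fast dynamic algorithms are randomized and assume an \emph{oblivious} adversary, who chooses all updates in advance. This assumption fails when the updates depend on earlier answers. That is the typical situation when the data structure is a subroutine of another algorithm, as in approximation algorithms for flows~\cite{Mad10,BGS21}. Deterministic algorithms work against such \emph{adaptive} adversaries as well, and much work has gone into finding them.

\paragraph{Decremental shortest paths.}
For single-source shortest paths (SSSP) in undirected graphs this effort has succeeded. The randomized $(1+\eps)$-approximation with total update time $m^{1+o(1)}$~\cite{HKN18} has a deterministic counterpart~\cite{BGS21}.\footnote{In the first two sections, $\eps$ is a constant and the edge weights are polynomially bounded, unless stated otherwise. The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$.} The same is true for $(1+\eps)$-approximate all-pairs shortest paths (APSP), where the randomized bound $\Ot(mn)$~\cite{RZ12,Ber16} has been matched deterministically, up to a subpolynomial factor in weighted graphs~\cite{HKN16,BGS21}.

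On dense graphs the bound $mn$ is cubic, and to go below it one has to accept a larger error. An $(\alpha,\beta)$-approximation of a distance $d$ is a value between $d$ and $\alpha d+\beta$. If $2\alpha+\beta<4$, then truly subcubic total update time, meaning $O(n^{3-c})$ for a constant $c>0$, would refute the online matrix-vector conjecture~\cite{HKNS15}; see also~\cite{DHZ00}. So the best guarantees one can hope for are stretch about $2$, or additive error about $2$.

Against an oblivious adversary, both are achievable. Henzinger, Krinninger, and Nanongkai~\cite{HKN16}, and independently Abraham and Chechik~\cite{AC13}, gave $(1+\eps,2)$-approximations for unweighted graphs in time about $n^{5/2}$. Dory, Forster, Nazari, and de Vos~\cite{DFNV24} gave a $(2+\eps)$-approximation for weighted graphs in time about $m^{1/2}n^{3/2}$. Koveshi, Roditty, and Sapir~\cite{KRS26} recently improved the time in the first case and the approximation guarantee in the second.

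All of these algorithms route paths through a small random set of pivots, which an adaptive adversary can attack. The known deterministic subcubic algorithms take a different approach, and their stretch is a large constant or worse~\cite{CS21,Chu21,HLS24}. Thus, although subcubic time and determinism were each achieved in~\cite{HKN16}, the following question has to our knowledge remained open.
\begin{quote}
\emph{Is there a deterministic decremental APSP algorithm with truly subcubic total update time and stretch $2+\eps$, or $(1+\eps,2)$ in unweighted graphs?}
\end{quote}
We are not aware of such an algorithm even for stretch $3+\eps$, and even if it may use randomness against an adaptive adversary.

\subsection{Our Results}

We answer the question positively. Let $W$ be the ratio of the largest to the smallest edge weight. For a path $\pi$, let $w(\pi)$ be its weight and $w_2(\pi)$ the weight of its second heaviest edge, with $w_2(\pi)=0$ if $\pi$ has at most one edge.

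\paragraph{$(2+\eps)$-APSP for weighted and $(1+\eps,2)$-APSP for unweighted graphs.}
Both guarantees come from a single algorithm.

\begin{theorem}\label{thm:main}
For every constant $0<\eps<1$, there is a deterministic data structure for weighted undirected graphs under edge deletions that maintains estimates $\hat d(u,v)\ge d(u,v)$ for all pairs of nodes, such that
\[
\hat d(u,v)\le(1+\eps)\,w(\pi)+2\,w_2(\pi)
\]
for every path $\pi$ from $u$ to $v$ in the current graph. The query time is constant and the total update time is $\Ot(n^{26/9}\log^2(nW))$.
\end{theorem}

Every path satisfies $2w_2(\pi)\le w(\pi)$, and in unweighted graphs $w_2(\pi)\le1$. Taking $\pi$ to be a shortest path gives the following.

\begin{corollary}\label{cor:main}
Decremental $(2+\eps)$-APSP in weighted undirected graphs, and decremental $(1+\eps,2)$-APSP in unweighted undirected graphs, can be solved deterministically with constant query time and total update time $\Ot(n^{26/9}\log^2(nW))$.
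\end{corollary}

Here $26/9<2.889$. This improves on the deterministic algorithms of~\cite{HKN16,BGS21} whenever $m\ge n^{17/9+\Omega(1)}$. The approximation guarantee of Theorem~\ref{thm:main} is the one obtained by Koveshi, Roditty, and Sapir~\cite{KRS26} against an oblivious adversary. We do not match the oblivious running times, which on dense graphs are $\Ot(n^{5/2})$ with weights and $\Ot(n^{7/3})$ without~\cite{KRS26}. Whether this gap is necessary remains open. Our data structures report distances, not paths.

\paragraph{$(3+\eps)$-APSP for weighted and $(1+\eps,4)$-APSP for unweighted graphs.}
Doubling the additive term lowers the exponent to $2.8$.

\begin{theorem}\label{thm:second}
Theorem~\ref{thm:main} also holds with the guarantee $\hat d(u,v)\le(1+\eps)\,w(\pi)+4\,w_2(\pi)$ and total update time $\Ot(n^{14/5}\log^2(nW))$. In particular, this gives stretch $3+\eps$ in weighted graphs and $(1+\eps,4)$ in unweighted graphs.
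\end{theorem}

In both theorems the dependence on $1/\eps$ is polynomial, and weight increases can be supported too (Section~\ref{sec:together}).

\subsection{Related Work}

\paragraph{Static algorithms.}
Aingworth, Chekuri, Indyk, and Motwani~\cite{ACIM99} computed APSP with additive error $2$ in time $\Ot(n^{5/2})$, by treating low-degree nodes directly and dominating the high-degree nodes with a small set. Dor, Halperin, and Zwick~\cite{DHZ00} improved this to $\Ot(\min\{m^{1/2}n^{3/2},n^{7/3}\})$. Cohen and Zwick~\cite{CZ01} obtained additive error $2w_2$, and hence stretch $2$, for weighted graphs in time $\Ot(m^{1/2}n^{3/2})$. Determinism is not an obstacle in the static setting, because the dominating set can be chosen greedily.

\paragraph{Decremental algorithms.}
Against an oblivious adversary, stretch $(2k-1)(1+\eps)$ can be maintained in total time $mn^{1/k+o(1)}$~\cite{Che18,LN22}. The algorithms of~\cite{KRS26} include a $(3+\eps)$-approximation in time $\Ot(n^{7/3})$.

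Deterministically, total time $\Ot(n^3)$ suffices for exact distances in unweighted digraphs~\cite{EFGW21} and for stretch $1+\eps$ in weighted digraphs~\cite{KL20}. For unweighted undirected graphs, Chuzhoy and Saranurak~\cite{CS21} achieved time $O(n^{5/2+c})$ for any constant $c>0$, with a constant multiplicative and a subpolynomial additive error. Chuzhoy~\cite{Chu21} achieved time $O(m^{1+c})$ with polylogarithmic stretch. For SSSP, the first deterministic improvement over the Even--Shiloach (ES) tree~\cite{ES81} is due to Bernstein and Chechik~\cite{BC16}. We use its weighted version by Bernstein~\cite{Ber17} as a black box.

\paragraph{Fully dynamic algorithms.}
When insertions are allowed too, stretch $2+\eps$ can be maintained with amortized update time $m^{1+o(1)}$~\cite{Ber09}, also deterministically~\cite{BGS21}. Van den Brand, Forster, and Nazari~\cite{BFN22} maintain $(1+\eps)$-APSP in unweighted graphs deterministically in time $n^{2+o(1)}$ per update. Over $\Theta(n^2)$ deletions, neither bound is subcubic. Haeupler, Long, and Saranurak~\cite{HLS24} gave a deterministic oracle with update time $O(n^c)$ and stretch $2^{\mathrm{poly}(1/c)}$. For small stretch on dense graphs, the $mn$-type bounds above were still the best known.

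\section{High-Level Overview}

We first recall the pivot-based approach and the ideas we take from Dory et al.~\cite{DFNV24}. We then explain what replaces the random pivots, and how the replacement is combined with edge weights.

\subsection{Warm-up: Random Pivots}

Consider an unweighted graph and a degree threshold $\Delta$. Sample $\Ot(n/\Delta)$ pivots, so that every node of degree at least $\Delta$ has a pivot as a neighbor. A shortest path through such a node is approximated within $+2$ by a detour through its pivot. All other shortest paths use only the at most $n\Delta$ edges at low-degree nodes. Each pivot costs $\Ot(n^2)$ time and each of these edges costs $\Ot(n)$ time.

In a weighted graph, a detour is affordable only at an edge that carries at most half of the weight of the path. One edge of the path may be heavier than that, and there is no sparse set known to contain it. The key idea in the $(2+\eps)$-approximation of Dory et al.\ is that this edge does not need to be sparsified. They extend it by a short path at one end, store the best result for each pair of nodes, and then extend the stored values at the other end. Each extension is paid for by the sparse structure it uses, and lazy rounding limits how often a stored value changes.

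We keep this idea. We also follow their additive algorithm in using monotone ES-trees~\cite{HKN16} whose levels are compared directly with paths of the input graph. This will let us change the sparse structure and the set of pivots while the algorithm runs.

\subsection{Dynamic Challenges}

\paragraph{Virtual pivots.}
An adaptive adversary can isolate a pivot by deleting its edges. If we keep choosing replacements, we may end up using all $n$ nodes, at cubic cost. However, a pivot need not be a node of the graph. Let $C$ be any set of nodes at pairwise distance at most $2$, which we call a \emph{core}. Then
\[
d(u,v)\le d(u,C)+2+d(C,v),
\]
and the right side is at most $d(u,v)+2$ if a shortest path from $u$ to $v$ meets $C$. So an artificial node adjacent to all of $C$ serves as a pivot. If $C$ only shrinks, one decremental SSSP computation maintains the distances from this node. Our goal is to get by with polynomially fewer than $n$ cores over the entire execution.

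\paragraph{Cores that last.}
If every two members of a core have $\tau$ common neighbors, then a member can stay until it has lost $\tau/2$ edges. To find such sets among $K$ nodes of degree about $\Delta$, order all nodes randomly and map each of the $K$ nodes to its first neighbor. This is min-hashing~\cite{Bro97}. It produces $\Ot(n/\Delta)$ groups, and two nodes with fewer than $\Delta/\gamma$ common neighbors fall into the same group with probability below $1/\gamma$.

Now intersect three such partitions, as in locality-sensitive hashing~\cite{IM98}, and let $\gamma=K^{1/3}$. In expectation at most $K/2$ of the pairs with few common neighbors stay together, and we drop one node from each. Half of the $K$ nodes are then covered by $\Ot((n/\Delta)^3)$ cores. This is a partition version of dependent random choice~\cite{FS11}, and a greedy rule makes it deterministic.

\paragraph{Waiting nodes.}
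Each node drops out of a core $\Ot(K^{1/3})$ times. We cannot create a new core each time, so such nodes wait in a pool until about $K$ of them have accumulated. A path that avoids all cores can use an edge between two waiting nodes. We therefore \emph{expose} all such edges, which means that we add them to the sparse structure for good. The pool is small, so each arrival exposes only $\Ot(K)$ edges.

\paragraph{Running time.}
There are $\Ot(nK^{1/3})$ arrivals in the pool. Hence we expose $\Ot(n\Delta+nK^{4/3})$ edges and create $\Ot(nK^{-2/3}(n/\Delta)^3)$ cores. For $\Delta=n^{8/9}$ and $K=n^{2/3}$, these are $\Ot(n^{17/9})$ edges at cost $\Ot(n)$ each and $\Ot(n^{8/9})$ cores at cost $\Ot(n^2)$ each.

\subsection{Weighted Graphs}

We run one instance for each distance scale $D$ and each rounded guess $\rho$ of $w_2$. Fixing $\rho$ matters because $w_2$ of the shortest path can decrease under deletions, as pointed out in~\cite{KRS26}. The instance covers the edges of weight at most $\rho$ by cores and exposed edges.

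The two extensions of Dory et al.\ become a single monotone ES-tree whose nodes are \emph{pairs} of nodes of $G$. A pair gets an estimate from an arbitrary edge, from a core, or by extending another pair along an exposed edge at either end. A path with two or more edges has an edge of weight at most $w_2$ at one of its two ends, so it can be built outwards from its heaviest edge.

The tree rounds every step up, so paths with many very light edges need shortcuts. Here we use the output of a smaller scale. It tells us, up to a constant factor, which pairs are very close, and we cover these pairs along with the edges. A node is then either very close to a core, or all of its close pairs are exposed. In the second case its neighborhood is small on average, and we can afford an SSSP computation inside it.

\paragraph{Limitations of previous approaches.}
Representing a low-diameter set by an artificial node is common in deterministic shortest path algorithms~\cite{BC16,CS21,BGS21}. There the diameter is certified by connectivity or expansion, which loses far more than our error budget allows. The moving centers of~\cite{HKN16} are efficient because the work of moving them is charged to long paths, and this gives no saving at constant distances. The deterministic hitting sets of~\cite{BFN22} change little per update, but we can afford only $n^{1-\Omega(1)}$ new pivots over $n^2$ updates.

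\paragraph{Outline.}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:cover} maintains the cores and exposed edges. Section~\ref{sec:apsp} turns them into a distance oracle and proves Theorem~\ref{thm:main}. Section~\ref{sec:four} proves Theorem~\ref{thm:second}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}

The input is an undirected graph $G=(V,E,w)$ with weights in $[1,W]$. We set $w(x,y)=\infty$ if $\{x,y\}$ is not currently an edge. We write $d(u,v)$ for the current distance in $G$, and $d(u,S)$ for the distance from $u$ to the closest node of a set $S$. Paths are simple, a \emph{pair} is an unordered pair of distinct nodes, and $N(x)$ is the set of neighbors of $x$. All invariants are required to hold after initialization and after each update has been fully processed. From now on, $\Ot(\cdot)$ also hides factors polynomial in $1/\eps$.

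\subsection{Decremental Tools}

\paragraph{Single-source shortest paths.}

\begin{lemma}[{\cite[Theorem 1.1]{Ber17}}]\label{lem:sssp}
Consider an undirected graph with $n'$ nodes, $m'$ edges, and positive weights of ratio at most $W'$, undergoing edge deletions and weight increases. For a source $s$ and $0<\eta<1$, a deterministic algorithm maintains $(1+\eta)$-approximate distances from $s$ to all nodes in total time
\[
O\big((m'\log^2 n'+\eta^{-2}n'^2\log n')\log(n'W')\big),
\]
plus constant time per update.
\end{lemma}

This algorithm stores its estimates explicitly, so it can list those that change within the same time bound. We replace each estimate by its maximum over time. Distances never decrease, so the result is still a $(1+\eta)$-approximation, and it is now non-decreasing.

\paragraph{Monotone ES-tree.}
We use the following form of the monotone ES-tree of~\cite{HKN16}. Let $H$ be a directed multigraph with a root $o$ and positive integer arc weights. It is modified in batches of arc insertions and weight increases, and the initial arcs form the first batch. Fix an integer depth $L\ge1$. Every node $z$ has a level $\ell(z)\in\{0,\dots,L+1\}$, initially $0$. An arc $(y,z)$ of weight $g$ \emph{supports} $z$ if $\ell(y)+g\le\ell(z)$. After each batch we apply the following rule for as long as possible:
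\begin{quote}
if $z\ne o$ has no supporting arc and $\ell(z)\le L$, increase $\ell(z)$ by one.
\end{quote}
Levels never decrease and $\ell(o)=0$. When the rule no longer applies, every node $z\neq o$ with $\ell(z)\le L$ has a supporting arc.

\begin{lemma}\label{lem:tree}
The monotone ES-tree has the following properties.
\begin{enumerate}[(i)]
\item Its total time is $O(L)$ per node and per arc ever present, plus $O(1)$ per weight increase.
\item Let $\varphi$ map the nodes to $[0,\infty]$. Suppose that after a batch, every $z\ne o$ with $\varphi(z)<\infty$ has an incoming arc $(y,z)$ of some weight $g$ with $\varphi(y)+g\le\varphi(z)$. If $\ell\le\varphi$ holds before the rule is applied, then it also holds afterwards.
\end{enumerate}
\end{lemma}

The short proof is in Appendix~\ref{app:tree}.

\section{Maintaining Cores and Exposed Edges}\label{sec:cover}

In this section $F$ is an unweighted graph on $n$ nodes undergoing edge deletions. Degrees and neighborhoods refer to $F$.

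\begin{definition}\label{def:cover}
A \emph{$k$-cover} of $F$ consists of node sets, called \emph{cores}, and a set of \emph{exposed} edges, such that the following hold at all times.
\begin{enumerate}[(C1)]
\item Any two nodes of the same core are at distance at most $k$ in $F$.
\item Every edge of $F$ is exposed or has an endpoint in some core.
\item A core never gains a node after its creation, and an exposed edge stays exposed until it is deleted.
\end{enumerate}
An algorithm maintaining a $k$-cover has \emph{cost} $(Q,M,T)$ if, on every sequence of deletions, it creates at most $Q$ cores, exposes at most $M$ edges, and takes total time at most $T$. This includes the time to report all changes to the cover.
\end{definition}

\begin{theorem}\label{thm:cover}
A $2$-cover can be maintained deterministically at cost $\big(\Ot(n^{8/9}),\Ot(n^{17/9}),\Ot(n^{26/9})\big)$.
\end{theorem}

We use integer parameters $1\le\Delta,K\le n$ and a real parameter $\gamma\ge1$. We write
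\[
\Lambda=1+\ln K\qquad\text{and}\qquad P=2n\Lambda/\Delta .
\]

\subsection{Static Construction of Cores}\label{sec:static}

Throughout this subsection, $U$ is a set of $K$ nodes, each of degree at least $\Delta'$, where $\Delta'\ge\Delta$. Let $\tau=\Delta'/\gamma$. A pair in $U$ is \emph{weak} if its two nodes have fewer than $\tau$ common neighbors in $F$. With the adjacency matrix of $F$, all weak pairs can be found in time $O(K^2n)$. The next lemma is our deterministic substitute for one round of min-hashing.

\begin{lemma}\label{lem:split}
Given a set $\mathcal B$ of weak pairs, in time $O(K^2n)$ we can partition $U$ into at most $P$ parts such that at most $(2\Lambda/\gamma)|\mathcal B|$ pairs of $\mathcal B$ have both nodes in the same part.
\end{lemma}

\begin{proof}
If $\mathcal B=\emptyset$, one part suffices. Otherwise we remove parts from $R:=U$ one at a time. For a node $x$ of $F$, let $s(x)=|N(x)\cap R|$, and let $b(x)$ be the number of pairs of $\mathcal B$ contained in $N(x)\cap R$. Double counting gives $\sum_x s(x)\ge\Delta'|R|$ and $\sum_x b(x)\le\tau|\mathcal B|$. Hence the values
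\[
\frac{s(x)}{\Delta'|R|}-\frac{b(x)}{2\tau|\mathcal B|}
\]
sum to at least $1/2$. We choose the node $x$ with the largest value, which is at least $1/(2n)$, and make $N(x)\cap R$ the next part. For this $x$,
\begin{equation}\label{eq:split}
\frac{s(x)}{|R|}\ge\frac{\Delta'}{2n}
\qquad\text{and}\qquad
b(x)\le\frac{2|\mathcal B|}{\gamma}\cdot\frac{s(x)}{|R|}.
\end{equation}
A step that shrinks $R$ from size $j$ to size $j-s$ has $s/j\le\sum_{i=j-s+1}^{j}1/i$. So the ratios $s(x)/|R|$ of all steps sum to at most $\sum_{i=1}^K1/i\le\Lambda$. By~\eqref{eq:split}, there are at most $2n\Lambda/\Delta'\le P$ steps, and the parts contain at most $2\Lambda|\mathcal B|/\gamma$ pairs of $\mathcal B$ in total.

We keep the counters $s(\cdot)$ and $b(\cdot)$ up to date. Each node of $U$ and each pair of $\mathcal B$ is added to the counters once and removed once, in time $O(n)$. Each of the at most $K$ choices of $x$ takes time $O(n)$. The total is $O(K^2n)$.
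\end{proof}

\begin{lemma}\label{lem:cores}
Let $\gamma=2\Lambda K^{1/3}$. In time $O(K^2n)$ we can compute at most $P^3$ disjoint subsets of $U$ that together contain at least $K/2$ nodes, such that no subset contains a weak pair.
\end{lemma}

\begin{proof}
Let $\mathcal B_0$ be the set of all weak pairs. For $i=1,2,3$, apply Lemma~\ref{lem:split} to $U$ and $\mathcal B_{i-1}$, and let $\mathcal B_i$ consist of the pairs of $\mathcal B_{i-1}$ that lie within a part. Since $2\Lambda/\gamma=K^{-1/3}$, we have $|\mathcal B_3|\le|\mathcal B_0|/K\le K/2$. The common refinement of the three partitions has at most $P^3$ cells, and the weak pairs within cells are exactly those of $\mathcal B_3$. Remove one node of each such pair, and return the nonempty cells.
\end{proof}

\subsection{Decremental Data Structure}\label{sec:coverds}

A node is \emph{light} if its degree is less than $\Delta$. The \emph{class} of any other node is the largest number of the form $2^i\Delta$ that does not exceed its degree. There are $O(\log n)$ classes. We maintain a \emph{pool}, stored as one list per class, which contains exactly the nodes that are neither light nor in a core. Each core has a \emph{threshold}. Each member of a core counts the edges it has lost since the core was created.

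\medskip\noindent\textsc{Initialization.}
Expose all edges at light nodes, let all other nodes enter the pool, and run Steps~3 and~4 below.

\medskip\noindent\textsc{Delete}$(e)$.
\begin{enumerate}
\item \textbf{Degrees.} Remove $e$ and update the degrees, classes, and counters of its endpoints. If an endpoint has just become light, expose all its edges and remove it from the pool if it is there.
\item \textbf{Expiration.} If an endpoint belongs to a core with threshold $\tau$ and its counter is at least $\tau/2$, then it \emph{expires}. It leaves the core, and it enters the pool unless it is light.
\item \textbf{New cores.} While the pool contains at least $K$ nodes of some class $\Delta'$, apply Lemma~\ref{lem:cores} to $K$ of them. Each returned set becomes a core with threshold $\Delta'/\gamma$, and its nodes leave the pool.
\item \textbf{Exposure.} For each node that entered the pool during this update and is still in it, expose all edges between this node and the other nodes of the pool.
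\end{enumerate}
Cores are formed from nodes of the pool, so every node belongs to at most one core at a time.

\begin{lemma}\label{lem:covercorrect}
The data structure maintains a $2$-cover.
\end{lemma}

\begin{proof}
Property (C3) is clear. For (C1), consider two members of a core with threshold $\tau$. When the core was created, they had at least $\tau$ common neighbors. Each has since lost fewer than $\tau/2$ edges, so a common neighbor remains.

For (C2), consider an edge with no endpoint in a core. If an endpoint is light, the edge was exposed at initialization or in Step~1. Otherwise both endpoints are in the pool. Consider the last update, possibly the initialization, in which one of them entered the pool. Both were in the pool at the end of that update, so Step~4 exposed the edge.
\end{proof}

\subsection{Time Analysis}

\begin{lemma}\label{lem:entries}
There are $O(n\gamma\log n)$ expirations and $O(n\gamma\log n)$ entries into the pool.
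\end{lemma}

\begin{proof}
Fix a node $u$ and a class $\Delta'$, and consider the cores that $u$ joins while it has class $\Delta'$. When it joins the first of them, it has fewer than $2\Delta'$ edges. To expire from one of them, it must lose at least $\Delta'/(2\gamma)$ edges while it is a member. Its periods of membership are disjoint, so it expires from at most $4\gamma$ of these cores. Summing over nodes and classes bounds the number of expirations. Apart from the at most $n$ initial entries, every entry follows an expiration.
\end{proof}

\begin{lemma}\label{lem:covercost}
If each iteration of Step~3 creates at most $S$ cores, then the cost is $(Q,M,T)$ with
\[
Q=\Ot(n\gamma S/K),\qquad M=\Ot(n\Delta+n\gamma K),\qquad T=\Ot(n^2\gamma K).
\]
\end{lemma}

\begin{proof}
Each iteration of Step~3 removes at least $K/2$ nodes from the pool. By Lemma~\ref{lem:entries} there are $\Ot(n\gamma/K)$ iterations, which gives the bound on $Q$. Each takes time $O(K^2n)$, for a total of $\Ot(n^2\gamma K)$.

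Light nodes expose at most $n\Delta$ edges. After Step~3 the pool has $O(K\log n)$ nodes. So Step~4 takes time $O(K\log n)$ per entry and exposes at most that many edges. This gives the bound on $M$. The remaining work is $O(n^2)$ for initialization and light nodes, and $O(1)$ per deletion and per entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Set $\Delta=\lceil n^{8/9}\rceil$, $K=\lceil n^{2/3}\rceil$, and $\gamma=2\Lambda K^{1/3}=\Ot(n^{2/9})$. By Lemma~\ref{lem:cores} we can take $S=P^3=\Ot(n^{1/3})$. Lemma~\ref{lem:covercost} then gives $Q=\Ot(n^{8/9})$, $M=\Ot(n^{17/9})$, and $T=\Ot(n^{26/9})$. Correctness is Lemma~\ref{lem:covercorrect}.
\end{proof}

\section{\texorpdfstring{$(2+\eps)$}{(2+epsilon)}-Approximate APSP for Weighted Graphs}\label{sec:apsp}

We now reduce APSP to maintaining covers. We state the reduction so that it also applies in Section~\ref{sec:four}.

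\begin{theorem}\label{thm:reduction}
Let $k\in\{2,4\}$, and suppose that a $k$-cover of an $n$-node graph can be maintained deterministically at cost $(Q,M,T)$, where $Q\ge1$. Then for $0<\eps<1$ we can deterministically maintain estimates $\hat d(u,v)\ge d(u,v)$ in $G$ such that
\[
\hat d(u,v)\le(1+\eps)\,w(\pi)+k\,w_2(\pi)
\]
for every current path $\pi$ from $u$ to $v$. The query time is constant and the total update time is $\Ot\big((T+n^2Q+nM)\log^2(nW)\big)$.
\end{theorem}

\subsection{Decremental Data Structures}

Let $\eta$ be the largest power of two with $\eta\le\eps/64$, and let $L=4/\eta^2$. A \emph{scale} is a number $D\in\{1,2,4,\dots,2^{\lceil\log_2(nW)\rceil}\}$. For a scale $D$ we write
\[
r=\eta D,\qquad \mu=\eta^2D,\qquad \rnd{x}=\min\{\lceil x/\mu\rceil,\,L+1\}.
\]
Thus $r$ is the radius of the shortcuts and $\mu$ is the unit of rounding. We have $\mu L=4D$ and $\rnd{\infty}=L+1$.

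We run one \emph{instance} $(D,\rho)$ for every scale $D$ and every $\rho\in\{4r,5r,\dots,D/2\}$. It maintains a non-decreasing estimate $\hat d_{D,\rho}(u,v)$ for every pair. Let $A_D$ be the set of pairs with $\hat d_{D,D/2}(u,v)<\infty$, and let $A_D=\emptyset$ for $D<1$. These sets only shrink. The instance $(D,\rho)$ uses the set $A_r$ from the smaller scale $r$, and it has the following components.

\begin{enumerate}
\item \textbf{Cover.} Let $F$ be the unweighted graph on $V$ whose edges are the pairs in $A_r$ and the edges of $G$ of weight at most $\rho$. This graph only loses edges. We maintain a $k$-cover of $F$.

\item \textbf{Virtual pivots.} For each core $C$, let $G_C$ be the graph $G$ with an additional node $s_C$, joined to the current members of $C$ by edges of weight $k\rho/2$. By (C3), $G_C$ only loses edges. From the creation of $C$ onwards, we use Lemma~\ref{lem:sssp} to maintain $(1+\eta)$-approximate distances $\delta_C(\cdot)$ from $s_C$ in $G_C$. They satisfy
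\begin{equation}\label{eq:pivot}
k\rho/2+d(u,C)\le\delta_C(u)\le(1+\eta)\big(k\rho/2+d(u,C)\big).
\end{equation}

\item \textbf{Bunches.} A node $x$ becomes \emph{settled} the first time that all pairs of $A_r$ containing $x$ are exposed, and it remains settled. At that moment we fix its \emph{bunch}
\[
B(x)=\{x\}\cup\{y:\{x,y\}\in A_r\}.
\]
From then on, we use Lemma~\ref{lem:sssp} to maintain $(1+\eta)$-approximate distances $\delta_x(\cdot)$ from $x$ in the induced subgraph $G[B(x)]$.

\item \textbf{Links.} A \emph{link} is an ordered pair of distinct nodes with a non-decreasing length. When an edge $\{x,y\}$ of $F$ is exposed, we create links $(x,y)$ and $(y,x)$ of length $w(x,y)$. When $x$ becomes settled, we create a link $(x,y)$ of length $\delta_x(y)$ for each $y\in B(x)\setminus\{x\}$. Links are never removed, but their length may become infinite. The length of a link $(x,y)$ is always at least $d(x,y)$.

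\item \textbf{Pair graph.} The directed multigraph $H$ has a root $o$ and a node for each pair $\{u,v\}$. We identify $\{v,v\}$ with $o$ for every $v$. There are three kinds of arcs:
\begin{enumerate}[(a)]
\item for each pair $\{u,v\}$, an arc from $o$ to $\{u,v\}$ of weight $\rnd{w(u,v)}$;
\item for each core $C$ created so far and each pair $\{u,v\}$, an arc from $o$ to $\{u,v\}$ of weight $\rnd{\delta_C(u)}+\rnd{\delta_C(v)}$;
\item for each link $(u,y)$ of length $\lambda$ and each node $v\ne u$, an arc from $\{y,v\}$ to $\{u,v\}$ of weight $\rnd{\lambda}$.
\end{enumerate}
All weights are positive integers, and $H$ changes only by insertions and weight increases. We maintain a monotone ES-tree of depth $L$ on $H$. We set $\hat d_{D,\rho}(u,v)=\mu\,\ell(\{u,v\})$ if $\ell(\{u,v\})\le L$, and $\hat d_{D,\rho}(u,v)=\infty$ otherwise.
\end{enumerate}

\noindent\textsc{Initialization} and \textsc{Delete}$(e)$.
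Process the instances in increasing order of $D$, so that $A_r$ is up to date when it is used. Within an instance, initialize or update Components~1 to~5 in this order. All changes to $H$ caused by one update form one batch.

\medskip\noindent\textsc{Query}$(u,v)$.
Return $0$ if $u=v$. Otherwise return $\hat d(u,v)=\min_{D,\rho}\hat d_{D,\rho}(u,v)$, which we keep in a table.

\subsection{Further Details and Time Analysis}

\begin{lemma}\label{lem:time}
The query time is constant, and the total update time is $\Ot\big((T+n^2Q+nM)\log^2(nW)\big)$.
\end{lemma}

\begin{proof}
There are $O(\eta^{-1}\log(nW))$ instances. We bound the time of one of them.

\emph{Cover.} The graph $F$ has $O(n^2)$ edges. We learn of their deletions from $G$ and from the instance $(r,r/2)$. The cover takes time $T$.

\emph{Virtual pivots.} Each graph $G_C$ has $n+1$ nodes and weight ratio polynomial in $nW/\eta$. By Lemma~\ref{lem:sssp}, all cores together take time $\Ot(n^2Q\log(nW))$. This includes passing every deletion to every core.

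\emph{Bunches.} To detect when a node becomes settled, we count the unexposed pairs of $A_r$ that contain it. For each $y\in B(x)\setminus\{x\}$, the edge $\{x,y\}$ has been exposed. Therefore
\[
\sum_x\big(|B(x)|-1\big)\le2M\qquad\text{and}\qquad\sum_x|B(x)|^2\le n(n+2M),
\]
where the sums range over all nodes that are ever settled. When $x$ becomes settled, we build $G[B(x)]$ in time $O(|B(x)|^2)$ and record $x$ at each of its edges. A deletion is then passed only to the bunches that contain the edge. By Lemma~\ref{lem:sssp}, all bunches together take time $\Ot((n^2+nM)\log(nW))$.

\emph{Links and pair graph.} There are at most $4M$ links, so $H$ receives $O(n^2Q+nM)$ arcs in total. We touch an arc only when a rounded value $\rnd{\cdot}$ in its weight changes. These values are non-decreasing integers bounded by $L+1$, so each arc is touched $O(L)$ times. By Lemma~\ref{lem:tree}(i), the tree takes time $O((n^2Q+nM)L)$.

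\emph{Query table.} An instance changes its estimates $O(n^2L)$ times. After each change we recompute the affected entry by scanning all instances. This takes time $\Ot(n^2\log(nW))$ per instance.
\end{proof}

\subsection{Stretch Analysis}

We say that a power of two $D$ is \emph{accurate} if, at all times, every pair $\{u,v\}$ satisfies
\[
d(u,v)\le D\ \Longrightarrow\ \{u,v\}\in A_D\ \Longrightarrow\ d(u,v)\le4D .
\]
Every $D<1$ is accurate, because distinct nodes are at distance at least $1$. We will show by induction that every scale is accurate. In Lemmas~\ref{lem:sound} to~\ref{lem:path} we fix an instance $(D,\rho)$ and assume that $r=\eta D$ is accurate.

\begin{lemma}\label{lem:sound}
At all times, $\hat d_{D,\rho}(u,v)\ge d(u,v)$ for every pair.
\end{lemma}

\begin{proof}
The endpoints of an edge of $F$ are at distance at most $\max\{\rho,4r\}=\rho$ in $G$. By (C1), two members of a core $C$ are at distance at most $k\rho$ in $G$. With~\eqref{eq:pivot}, this gives
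\[
d(u,v)\le d(u,C)+k\rho+d(v,C)\le\delta_C(u)+\delta_C(v).
\]

We show that $d(u,v)\le\mu\,\ell(\{u,v\})$ whenever $\ell(\{u,v\})\le L$, by induction on the level. The claim is trivial for the root. Any other node of level at most $L$ has a supporting arc, and this arc has weight at most $L$. So each rounded value $\rnd{x}$ in its weight satisfies $x\le\mu\rnd{x}$. For an arc of kind (a), the claim follows from $d(u,v)\le w(u,v)$. For kind (b), it follows from the inequality above. For kind (c), with link $(u,y)$ of length $\lambda$, the node $\{y,v\}$ has a smaller level. Hence
\[
d(u,v)\le\lambda+d(y,v)\le\mu\rnd{\lambda}+\mu\,\ell(\{y,v\})\le\mu\,\ell(\{u,v\}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bunch}
If $x$ is settled, $y\neq x$, and $d(x,y)\le r$, then there is a link $(x,y)$ of length at most $(1+\eta)d(x,y)$. If $x$ is not settled, then $d(x,C)\le4r$ for some core $C$.
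\end{lemma}

\begin{proof}
In the first case, all nodes on a current shortest path from $x$ to $y$ are within distance $r$ of $x$. They were also within distance $r$ when $x$ became settled. Since $r$ is accurate, they all belong to $B(x)$, and so $\delta_x(y)\le(1+\eta)d(x,y)$.

In the second case, some pair $\{x,z\}\in A_r$ is an unexposed edge of $F$. By (C2), $x$ or $z$ belongs to a core. Since $r$ is accurate, $d(x,z)\le4r$.
\end{proof}

The levels ignore improvements caused by new cores and links. We therefore compare them with a quantity that depends only on $G$ and never decreases.

\begin{definition}
A \emph{step} from $x$ to $y\ne x$ is either
\begin{itemize}
\item an \emph{edge step}, if $\{x,y\}\in E$, of length $w(x,y)$, or
\item a \emph{jump}, if $d(x,y)\le r$, of length $d(x,y)$.
\end{itemize}
A step of length $\lambda$ has \emph{cost} $(1+\eta)\lambda+\mu$. A \emph{route} from $u$ to $v$ is a sequence of consecutive steps leading from $u$ to $v$, in which at most one edge step has length greater than $\rho$. For a pair $\{u,v\}$, let $c(u,v)$ be the minimum total cost of a route from $u$ to $v$, or $\infty$ if there is none.
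\end{definition}

Routes can be reversed, so $c$ is symmetric. A route that exists after an update also existed before it, at no greater cost. So $c(u,v)$ never decreases. We allow every pair the fixed slack
\[
\sigma=(1+\eta)(k\rho+8r)+2\mu,
\]
which pays for one detour through a virtual pivot.

\begin{lemma}\label{lem:invariant}
At all times, $\mu\,\ell(\{u,v\})\le c(u,v)+\sigma$ for every pair.
\end{lemma}

\begin{proof}
Define $\varphi(o)=0$ and $\varphi(\{u,v\})=(c(u,v)+\sigma)/\mu$. Levels start at $0$, and $\varphi$ never decreases over time. By induction over the updates, it suffices to check the hypothesis of Lemma~\ref{lem:tree}(ii) after each batch.

Fix a pair with $c(u,v)<\infty$ and a cheapest route from $u$ to $v$. If the route is a single edge step, then the arc of kind (a) has weight at most $(w(u,v)+\mu)/\mu\le\varphi(\{u,v\})$, and we are done. Otherwise, its first or its last step is a jump or an edge step of length at most $\rho$. By symmetry, assume that this holds for the first step, and that it leads from $u$ to $y$ and has length $\lambda$. If it is an edge step, then $\{u,y\}$ is an edge of $F$. There are two cases.

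\medskip\noindent\emph{Case 1: the step is an exposed edge, or it is a jump and $u$ is settled.}
By construction or by Lemma~\ref{lem:bunch}, there is a link $(u,y)$ of length at most $(1+\eta)\lambda$. It gives an arc of kind (c) from $\{y,v\}$ to $\{u,v\}$, of weight
\[
g\le\big((1+\eta)\lambda+\mu\big)/\mu .
\]
That is, $\mu g$ is at most the cost of the first step. If $y=v$, then the arc starts at the root and $g\le\varphi(\{u,v\})$. If $y\ne v$, then the remaining steps form a route from $y$ to $v$, so $c(y,v)+\mu g\le c(u,v)$. In both cases $\varphi(\{y,v\})+g\le\varphi(\{u,v\})$.

\medskip\noindent\emph{Case 2: the step is an unexposed edge, or it is a jump and $u$ is not settled.}
Let $\lambda^*$ be the total length of the route, so that $(1+\eta)\lambda^*\le c(u,v)$. We claim that some core $C$ satisfies
\[
d(u,C)+d(v,C)\le\lambda^*+8r .
\]
For an unexposed edge, (C2) gives a core containing $u$ or $y$. Both nodes lie on the route, so the sum is at most $\lambda^*$. For a jump, Lemma~\ref{lem:bunch} gives a core with $d(u,C)\le4r$, and then $d(v,C)\le\lambda^*+4r$. This proves the claim.

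By~\eqref{eq:pivot}, the arc of kind (b) for $C$ has weight at most
\[
\frac{(1+\eta)(k\rho+\lambda^*+8r)}{\mu}+2\le\frac{c(u,v)+\sigma}{\mu}=\varphi(\{u,v\}).
\]
This arc starts at the root, so it satisfies the hypothesis.
\end{proof}

\begin{lemma}\label{lem:path}
Let $\pi$ be a current path between distinct nodes $u$ and $v$ with $w(\pi)\le D$ and $w_2(\pi)\le\rho$. Then $\hat d_{D,\rho}(u,v)\le w(\pi)+k\rho+14r$.
\end{lemma}

\begin{proof}
We turn $\pi$ into a route in rounds. In each round, take the longest prefix of the remaining path that has weight at most $r$, and replace it by a jump if it contains an edge. Then take the next edge, if there is one, as an edge step. A round that ends with an edge step uses up more than $r$ of the weight of $\pi$, so there are at most $D/r=1/\eta$ such rounds. There is at most one other round, which consists of a single jump. Since $w_2(\pi)\le\rho$, the result is a route. It has at most $2/\eta+1$ steps and total length at most $w(\pi)$. Thus
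\[
c(u,v)+\sigma\le(1+\eta)w(\pi)+(2/\eta+1)\mu+(1+\eta)(k\rho+8r)+2\mu .
\]
We have $\eta w(\pi)\le r$, $\mu=\eta r$, and $\eta k\rho\le2\eta D=2r$. So the right side is at most
\[
w(\pi)+k\rho+13r+11\eta r\le w(\pi)+k\rho+14r .
\]
This is at most $D+2D+14\eta D\le4D=\mu L$. By Lemma~\ref{lem:invariant}, the level of $\{u,v\}$ is at most $L$ and the estimate is as claimed.
\end{proof}

\begin{lemma}\label{lem:accurate}
Every scale $D$ is accurate. Hence Lemmas~\ref{lem:sound} to~\ref{lem:path} hold for all instances.
\end{lemma}

\begin{proof}
By induction, the smaller power of two $r=\eta D$ is accurate, so the lemmas apply to the instance $(D,D/2)$. If $d(u,v)\le D$, then a shortest path $\pi$ from $u$ to $v$ has $w_2(\pi)\le D/2$. By Lemma~\ref{lem:path}, $\{u,v\}\in A_D$. If $\{u,v\}\in A_D$, then Lemma~\ref{lem:sound} gives $d(u,v)\le\hat d_{D,D/2}(u,v)\le\mu L=4D$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

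\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The time bounds are given by Lemma~\ref{lem:time}, and $\hat d(u,v)\ge d(u,v)$ by Lemma~\ref{lem:sound}. Let $\pi$ be a current path between distinct nodes $u$ and $v$. Since $1\le w(\pi)\le nW$, there is a scale $D$ with $w(\pi)\le D<2w(\pi)$. Since $w_2(\pi)\le D/2$, there is an instance $(D,\rho)$ with $w_2(\pi)\le\rho\le w_2(\pi)+4r$. Lemma~\ref{lem:path} and $k\le4$ give
\[
\hat d(u,v)\le w(\pi)+k\,w_2(\pi)+30\eta D\le(1+60\eta)\,w(\pi)+k\,w_2(\pi).
\]
Finally, $60\eta\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} with $k=2$ to the cover of Theorem~\ref{thm:cover}. Each of $T$, $n^2Q$, and $nM$ is $\Ot(n^{26/9})$.
\end{proof}

\paragraph{Weight increases.}
Suppose that weights may also increase within $[1,W]$. The graph $F$ still only loses edges, and distances, link lengths, and $c(u,v)$ still never decrease. So the stretch analysis is unchanged. To bound the time, round all weights up to powers of $1+\eta$ and ignore updates that do not change the rounded weight. Each edge then changes $O(\eta^{-1}\log(nW))$ times, which fits within the bounds of Lemma~\ref{lem:time}. The rounding adds $O(\eps)\,w(\pi)$ to the error, and we remove this by rescaling $\eps$. The only additional cost is the time to read and round each update.

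\section{\texorpdfstring{$(3+\eps)$}{(3+epsilon)}-Approximate APSP for Weighted Graphs}\label{sec:four}

For a $4$-cover, two members of a core need not share a neighbor. It is enough that both share a neighbor with a third member. We can therefore tolerate some weak pairs, and one round of Lemma~\ref{lem:split} suffices.

\subsection{Static Construction of Cores}

We use the setting of Section~\ref{sec:static}.

\begin{lemma}\label{lem:cores4}
Let $\gamma=128\Lambda P$. In time $O(K^2n)$ we can compute at most $P$ disjoint subsets of $U$ that together contain at least $K/2$ nodes, such that every node of a subset $C$ forms a weak pair with at most $|C|/4$ nodes of $C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to the set of all weak pairs. At most $(2\Lambda/\gamma)K^2/2=K^2/(128P)$ weak pairs lie within parts. Remove every node that belongs to more than $K/(16P)$ of these pairs. This removes at most $K/4$ nodes. Then discard every part with fewer than $K/(4P)$ remaining nodes, which removes at most $K/4$ more. In a surviving part $C$, each node is in at most $K/(16P)\le|C|/4$ weak pairs.
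\end{proof}

\subsection{Decremental Data Structure}

We modify the data structure of Section~\ref{sec:coverds} in two places. Step~3 uses Lemma~\ref{lem:cores4} instead of Lemma~\ref{lem:cores}. At the end of Step~2, we \emph{dissolve} any core in which more than a quarter of the original members have expired. Its remaining members leave the core, and those that are not light enter the pool.

\begin{lemma}\label{lem:cover4}
A $4$-cover can be maintained deterministically at cost $\big(\Ot(n^{4/5}),\Ot(n^{9/5}),\Ot(n^{14/5})\big)$.
\end{lemma}

\begin{proof}
Properties (C2) and (C3) hold as in Lemma~\ref{lem:covercorrect}. For (C1), let $u$ and $u'$ be members of a core with original size $s$ and threshold $\tau$. The core has not been dissolved, so it still has at least $3s/4$ members. At most $s/2$ of them formed a weak pair with $u$ or with $u'$ when the core was created. Let $z$ be a current member that did not. Either $z=u$, or $z$ and $u$ had at least $\tau$ common neighbors. In the latter case one of these remains, because each of the two nodes has lost fewer than $\tau/2$ edges. The same holds for $z$ and $u'$. Hence $u$ and $u'$ are at distance at most $4$ in $F$.

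The bound on expirations in Lemma~\ref{lem:entries} is unchanged. Dissolving a core releases at most three nodes for each member that expired from it. So there are still $O(n\gamma\log n)$ entries into the pool, and Lemma~\ref{lem:covercost} holds with $S=P$. Set $\Delta=\lceil n^{4/5}\rceil$ and $K=\lceil n^{3/5}\rceil$. Then $P$ and $\gamma$ are both $\Ot(n^{1/5})$, which gives the stated cost.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Apply Theorem~\ref{thm:reduction} with $k=4$ to the cover of Lemma~\ref{lem:cover4}. Each of $T$, $n^2Q$, and $nM$ is $\Ot(n^{14/5})$. For a shortest path $\pi$ from $u$ to $v$ we have $4w_2(\pi)\le2d(u,v)$, and in unweighted graphs also $4w_2(\pi)\le4$.
\end{proof}

\begin{thebibliography}{EFGW21}
\small

\bibitem[AC13]{AC13}
I.~Abraham and S.~Chechik. Dynamic decremental approximate distance oracles with $(1+\eps,2)$ stretch. arXiv:1307.1516, 2013.

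\bibitem[ACIM99]{ACIM99}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem[BC16]{BC16}
A.~Bernstein and S.~Chechik. Deterministic decremental single source shortest paths: beyond the $O(mn)$ bound. In \emph{STOC}, 2016.

\bibitem[Ber09]{Ber09}
A.~Bernstein. Fully dynamic $(2+\eps)$ approximate all-pairs shortest paths with fast query and close to linear update time. In \emph{FOCS}, 2009.

\bibitem[Ber16]{Ber16}
A.~Bernstein. Maintaining shortest paths under deletions in weighted directed graphs. \emph{SIAM J. Comput.}, 45(2), 2016.

\bibitem[Ber17]{Ber17}
A.~Bernstein. Deterministic partially dynamic single source shortest paths in weighted graphs. In \emph{ICALP}, 2017. Theorem numbering as in arXiv:1705.10097.

\bibitem[BFN22]{BFN22}
J.~van den Brand, S.~Forster, and Y.~Nazari. Fast deterministic fully dynamic distance approximation. In \emph{FOCS}, 2022.

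\bibitem[BGS21]{BGS21}
A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. In \emph{FOCS}, 2021.

\bibitem[Bro97]{Bro97}
A.~Z. Broder. On the resemblance and containment of documents. In \emph{Compression and Complexity of Sequences}, 1997.

\bibitem[Che18]{Che18}
S.~Chechik. Near-optimal approximate decremental all pairs shortest paths. In \emph{FOCS}, 2018.

\bibitem[Chu21]{Chu21}
J.~Chuzhoy. Decremental all-pairs shortest paths in deterministic near-linear time. In \emph{STOC}, 2021.

\bibitem[CS21]{CS21}
J.~Chuzhoy and T.~Saranurak. Deterministic algorithms for decremental shortest paths via layered core decomposition. In \emph{SODA}, 2021.

\bibitem[CZ01]{CZ01}
E.~Cohen and U.~Zwick. All-pairs small-stretch paths. \emph{J. Algorithms}, 38(2), 2001.

\bibitem[DFNV24]{DFNV24}
M.~Dory, S.~Forster, Y.~Nazari, and T.~de Vos. New tradeoffs for decremental approximate all-pairs shortest paths. In \emph{ICALP}, 2024. arXiv:2211.01152.

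\bibitem[DHZ00]{DHZ00}
D.~Dor, S.~Halperin, and U.~Zwick. All-pairs almost shortest paths. \emph{SIAM J. Comput.}, 29(5), 2000.

\bibitem[EFGW21]{EFGW21}
J.~Evald, V.~Fredslund-Hansen, M.~Probst Gutenberg, and C.~Wulff-Nilsen. Decremental APSP in unweighted digraphs versus an adaptive adversary. In \emph{ICALP}, 2021.

\bibitem[ES81]{ES81}
S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM}, 28(1), 1981.

\bibitem[FS11]{FS11}
J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures \& Algorithms}, 38, 2011.

\bibitem[HKN16]{HKN16}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Dynamic approximate all-pairs shortest paths: breaking the $O(mn)$ barrier and derandomization. \emph{SIAM J. Comput.}, 45(3), 2016.

\bibitem[HKN18]{HKN18}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Decremental single-source shortest paths on undirected graphs in near-linear total update time. \emph{J. ACM}, 65(6), 2018.

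\bibitem[HKNS15]{HKNS15}
M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, 2015.

\bibitem[HLS24]{HLS24}
B.~Haeupler, Y.~Long, and T.~Saranurak. Dynamic deterministic constant-approximate distance oracles with $n^\eps$ worst-case update time. In \emph{FOCS}, 2024.

\bibitem[IM98]{IM98}
P.~Indyk and R.~Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. In \emph{STOC}, 1998.

\bibitem[K{\L}20]{KL20}
A.~Karczmarz and J.~{\L}\k{a}cki. Simple label-correcting algorithms for partially dynamic approximate shortest paths in directed graphs. In \emph{SOSA}, 2020.

\bibitem[KRS26]{KRS26}
E.~Koveshi, L.~Roditty, and A.~Sapir. First near-additive all-pairs approximate shortest paths in decremental weighted graphs. arXiv:2611.04635, 2026.

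\bibitem[{\L}N22]{LN22}
J.~{\L}\k{a}cki and Y.~Nazari. Near-optimal decremental hopsets with applications. In \emph{ICALP}, 2022.

\bibitem[M\k{a}d10]{Mad10}
A.~M\k{a}dry. Faster approximation schemes for fractional multicommodity flow problems via dynamic graph algorithms. In \emph{STOC}, 2010.

\bibitem[RZ12]{RZ12}
L.~Roditty and U.~Zwick. Dynamic approximate all-pairs shortest paths in undirected graphs. \emph{SIAM J. Comput.}, 41(3), 2012.

\end{thebibliography}

\appendix

\section{Monotone ES-tree}\label{app:tree}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
(i) For each node we store the number of arcs that support it, and we keep a list of the nodes to which the rule applies. An insertion or a weight increase affects one counter. When $\ell(z)$ increases, only the arcs entering or leaving $z$ can start or stop being supporting arcs. We scan these arcs and adjust the counters and the list. Each level increases at most $L+1$ times, so each arc is scanned $O(L)$ times.

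(ii) Suppose that $\ell\le\varphi$ and that the rule is about to be applied to $z$. If $\varphi(z)=\infty$, there is nothing to show. Otherwise, let $(y,z)$ be an arc of weight $g$ with $\varphi(y)+g\le\varphi(z)$. This arc does not support $z$, and levels and weights are integers. Therefore
\[
\ell(z)+1\le\ell(y)+g\le\varphi(y)+g\le\varphi(z).
\]
So each application of the rule preserves $\ell\le\varphi$.
\end{proof}

\end{document}
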